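\documentclass{amsart}
\usepackage{amssymb,stmaryrd,enumerate}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\MM}{\mathbf{ML}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\fn}[1]{\mathit{#1}}
\newcommand{\Ret}{\mathbf{Ret}}
\newcommand{\Get}{\mathbf{Get}}
\newcommand{\hd}{\fn{hd}}
\newcommand{\tl}{\fn{tl}}
\newcommand{\val}{\fn{val}}
\newcommand{\eat}{\fn{eat}}
\newcommand{\Leaf}{\fn{Leaf}}
\newcommand{\Ty}{\fn{Ty}}
\newcommand{\Pred}{\fn{Pred}}
\newcommand{\Ann}{\fn{Ann}}
\newcommand{\nil}{\langle\rangle}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
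\newcommand{\an}[1]{\mathbf{#1}}
\newcommand{\tr}{\mathrel{\triangleright}}
\newcommand{\mem}{\mathrel{\varepsilon}}

\begin{document}

\title[Representations of definable stream functions]
{Representations of the stream functions definable in Martin-L\"of type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every function on streams of discrete values that can be defined in intensional Martin-L\"of type theory is represented by a tree that can be defined in that theory, and that the theory itself proves the representation correct. If the values of the function are discrete, the tree is well-founded. If they are streams, it is a stream processor in the sense of Hancock, Pattinson and Ghani: an element of a greatest fixed point with a least one nested inside.

The theory has a hierarchy of universes, unrestricted dependent elimination, and indexed inductive and coinductive types. We add to it no extensionality axiom, no bar induction and no classical logic. The result settles the continuity problem for this theory on Baire space, and shows that continuous choice and bar induction are derived rules.
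\end{abstract}

\maketitle

\section*{Introduction}

Our subject is programs of type
\[
   f : A^\omega \to B \qquad\text{or}\qquad f : A^\omega \to B^\omega
\]
written in a total, dependently typed language. Each of $A$ and $B$ is either the type of natural numbers or a finite type. We ask whether such a program is always, and provably, a machine that reads its input one entry at a time.

Hancock, Pattinson and Ghani \cite{HPG} gave datatypes of these machines. For discrete values the datatype is $T_A B=(\mu X)\,B+X^A$. A tree either returns a value, or reads an entry and continues with the corresponding subtree. For streams of values it is $P_A B=(\nu X)\,T_A(B\times X)$. The inner fixed point makes each phase of reading end, and the outer one lets writing continue for ever. They showed that these types represent all continuous functions, and suggested that total languages such as Agda are the right place to use them.

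Their completeness proof, however, is classical. Some extra principle is needed: the discrete case is equivalent to a form of bar induction \cite{Kawai}, and it fails if all streams are computable. So completeness is unavailable in the very languages for which the representation is meant. Nor can one postulate that every function has a tree. When existence is read as $\Sigma$, type theory refutes this \cite{EX}.

What one can hope is that each function a programmer actually writes has a tree that can also be written, together with a proof. Escard\'o \cite{Esc} showed how to obtain trees from terms of G\"odel's system T, by interpreting numbers as trees. With dependent types there is an obstacle, since a \emph{type} may depend on the input. Consider
\[
\begin{array}{l@{\qquad}l}
 \fn{Fun}\,0=\N & \fn{sum}:\Pi(n:\N)\,\fn{Fun}\,n\\
 \fn{Fun}\,(n+1)=\N\to\fn{Fun}\,n & \fn{feed}:\Pi(n:\N)\,\fn{Fun}\,n\to\N^\omega\to\N\\[1ex]
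 \multicolumn{2}{l}{f\,\alpha=\fn{feed}\,(\hd\,\alpha)\,(\fn{sum}\,(\hd\,\alpha))\,(\tl\,\alpha)\;,}
\end{array}
\]
where $\fn{sum}\,n$ adds up its $n$ arguments and $\fn{feed}$ supplies them from a stream. The tree for $f$ reads a number $n$ and then $n$ more entries. But if $\hd\,\alpha$ is interpreted as a tree with every number at its leaves, there is no longer one type $\fn{Fun}(\hd\,\alpha)$ for the intermediate value to inhabit. Baillon, Mahboubi and P\'edrot \cite{BMP22} extended Escard\'o's argument to dependent types by restricting dependent elimination, and left the unrestricted theory open. They later proved uniform continuity for Martin-L\"of type theory in the case of binary streams \cite{BMP26}, following Coquand and Jaber \cite{CJ}. To our knowledge the case of Baire space has remained open.

Our main result covers both spaces. Write $\MM$ for intensional Martin-L\"of type theory with universes and indexed inductive and coinductive types, and $\val$ and $\eat_\infty$ for the functions that run the two kinds of tree.

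\begin{mainthm}
For every closed term $f:A^\omega\to B$ of $\MM$ there is a closed term $t:T_AB$ such that $\MM$ proves
\[ \Pi(\alpha:A^\omega)\;\val\,t\,\alpha=f\,\alpha\;. \]
For every closed term $f:A^\omega\to B^\omega$ there is a closed term $p:P_AB$ such that $\MM$ proves
\[ \Pi(\alpha:A^\omega)\,\Pi(k:\N)\;\eat_\infty\,p\,\alpha\,k=f\,\alpha\,k\;. \]
The trees and the proofs are computed from a typing derivation of $f$.
\end{mainthm}

The variable $\alpha$ is bound inside the theory, so the equations hold for all streams in every model, and not merely for definable streams.

The idea is to erase the types from $f$ and to prove, inside $\MM$, two separate things about the resulting untyped program. The first is that on each input it computes the same value as $f$. The second is that its requests for input form a well-founded tree. The second statement does not mention $f$ at all. It can therefore be proved by forcing, in a model made of syntax, where no question of coherence arises.

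The first statement is the delicate one, because it ties a piece of syntax to an actual term. A realizability translation that builds programs into the interpretation of types does not respect judgemental equality, since equal terms have different programs. We avoid this by working in two stages. Each term first receives an annotation that does respect equality. The annotation of a type says what it means for a program to track one of its elements. Only afterwards do we prove that terms are tracked, and these proofs never occur in any annotation.

Here is the plan.
\begin{enumerate}[$\bullet$]
\item Section~\ref{sec:prelim}: the type theory, the trees, and untyped programs.
\item Section~\ref{sec:correct}: $\MM$ proves that each term is tracked by its erasure.
\item Section~\ref{sec:terminate}: $\MM$ proves that erasures terminate on a generic input.
\item Section~\ref{sec:discrete}: completeness of $T_AB$ for definable functions, and the derived rules.
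\item Section~\ref{sec:stream}: completeness of $P_AB$ for definable functions.
\item Section~\ref{sec:conclusion}: related work, and what the method leaves open.
\end{enumerate}

\section{Preliminaries}
\label{sec:prelim}

\subsection{The type theory}

$\MM$ has universes $\U_l:\U_{l+1}$ for $l=0,1,\ldots$. If $X:\U_l$, and $Y:\U_m$ for $x:X$, then $\Pi(x:X)Y:\U_{\max(l,m)}$, with the $\beta$ and $\eta$ rules. Judgemental equality is written $\equiv$. All other type formers, constructors and eliminators are constants, one for each choice of levels. We list them with their parameters suppressed. Each eliminator takes a motive $Z$ with values in any universe.
\begin{enumerate}[$\bullet$]
\item Dependent sums $\Sigma\,X\,Y$, with $\kw{pair}$, $\kw{fst}$, $\kw{snd}$ and the $\beta$ and $\eta$ rules.
\item Finite types $\N_k$ in every universe, with elements $0,\ldots,k-1$ and eliminator $\kw{case}$. The element of $\N_1$ is written $\star$.
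\item The natural numbers $\N:\U_0$, with $0$, $\kw S$ and $\kw{rec}$.
\item Identity types $\Id\,X\,x\,y$, written $x=y$, with $\kw{refl}$ and $\J$. From $z:Z\,x\,\kw{refl}$ and $p:x=y$ we get $\J\,z\,y\,p:Z\,y\,p$, and $\J\,z\,x\,\kw{refl}\equiv z$.
\item Two families $\W,\M:I\to\U_l$ for each \emph{signature}
\[
 I:\U_l,\quad C:I\to\U_l,\quad D:\Pi i\,(C\,i\to\U_l),\quad r:\Pi i\,c\,(D\,i\,c\to I)\;.
\]
\end{enumerate}
The family $\W$ is inductive \cite{PS}. For $c:C\,i$ and $k:\Pi u\,\W(r\,i\,c\,u)$ we have $\kw{sup}\,c\,k:\W\,i$, and the dependent eliminator satisfies
\[
 \kw{wrec}\,s\,i\,(\kw{sup}\,c\,k)\equiv s\,i\,c\,k\,(\lambda u.\,\kw{wrec}\,s\,(r\,i\,c\,u)\,(k\,u))\;.
\]
The family $\M$ is coinductive. For $m:\M\,i$ we have $\kw{top}\,m:C\,i$ and $\kw{sub}\,m\,u:\M(r\,i\,(\kw{top}\,m)\,u)$. Given a family $Y$ over $I$ in any universe, with $h:\Pi i\,(Y\,i\to C\,i)$ and $g:\Pi i\,y\,u\;Y(r\,i\,(h\,i\,y)\,u)$, we have $\kw{corec}\,h\,g\,i\,y:\M\,i$ and
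\begin{align*}
 \kw{top}(\kw{corec}\,h\,g\,i\,y)&\equiv h\,i\,y\\
 \kw{sub}(\kw{corec}\,h\,g\,i\,y)\,u&\equiv\kw{corec}\,h\,g\,(r\,i\,(h\,i\,y)\,u)\,(g\,i\,y\,u)\;.
\end{align*}

Terms record their levels, and rules carry all their premises. In particular the rule for $\lambda$ has the premises that its domain and codomain are types, and the rule for a constant has the premise that its type is well formed.

Propositions are types. A type can be moved to a higher universe by multiplying it by $\N_1$, and we do this without comment. Apart from inductions on derivations and on universe levels, \emph{all the reasoning below takes place inside $\MM$}.

\subsection{Streams and trees}

An \emph{alphabet} is $\N$, or $\N_k:\U_0$ with $k\ge2$. We fix alphabets $A$ and $B$. Let $A^\omega$ be $\N\to A$, with $\hd\,\alpha=\alpha\,0$ and $\tl\,\alpha=\lambda n.\,\alpha(\kw S\,n)$. Lists $\sigma,\tau:A^*$ are coded as numbers. We write $\nil$ for the empty list, $\sigma a$ for $\sigma$ followed by $a$, and $\sigma\sqsubseteq\tau$ or $\sigma\sqsubset\alpha$ when $\sigma$ is a prefix of the list $\tau$ or the stream $\alpha$.

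For any $X:\U_0$, let $T_AX$ be the $\W$-type with constructors $\Ret:X\to T_AX$ and $\Get:(A\to T_AX)\to T_AX$.\footnote{In this encoding a node also carries some trivial data, such as a function on the empty type. Our functions ignore these data, and our inductions leave them arbitrary. So no extensionality is needed.} By recursion we define the value of a tree at a stream, its type of leaves, and a function $\eat\,t:A^\omega\to\Leaf\,t\times A^\omega$ that returns the leaf reached and the unread input.
\[
\begin{array}{l@{\qquad}l}
\val\,(\Ret\,x)\,\alpha=x & \val\,(\Get\,\phi)\,\alpha=\val\,(\phi(\hd\,\alpha))\,(\tl\,\alpha)\\
\Leaf(\Ret\,x)=\N_1 & \Leaf(\Get\,\phi)=\Sigma(a:A)\,\Leaf(\phi\,a)\\
\eat\,(\Ret\,x)\,\alpha=(\star,\alpha) & \eat\,(\Get\,\phi)\,\alpha=((\hd\,\alpha,\ell),\alpha')
\end{array}
\]
In the last clause $(\ell,\alpha')=\eat\,(\phi(\hd\,\alpha))\,(\tl\,\alpha)$.

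A tree with leaves in $B\times X$ amounts to a tree $t:T_AB$ with a function $\Leaf\,t\to X$. So we take $P_AB$ to be the $\M$-type with trivial index, $C=T_AB$ and $D=\Leaf$. Writing $(\ell,\alpha')$ for $\eat\,(\kw{top}\,p)\,\alpha$, we put
\[
 \eat_\infty\,p\,\alpha\,0=\val\,(\kw{top}\,p)\,\alpha\;,\qquad
 \eat_\infty\,p\,\alpha\,(k+1)=\eat_\infty\,(\kw{sub}\,p\,\ell)\,\alpha'\,k\;.
\]

For a predicate $V$ on lists, say that $V$ \emph{covers} $\sigma$ if
\[
 \sigma\lhd V\;:\equiv\;\Sigma(t:T_A\N_1)\,\Pi(\ell:\Leaf\,t)\;V(\sigma\ell)\;,
\]
where $\sigma\ell$ is $\sigma$ followed by the letters of $\ell$. This is the least predicate of $\sigma$ that contains $V$ and holds at $\sigma$ whenever it holds at every $\sigma a$. A cover of covers is therefore a cover. Note that the leaves form a type in $\U_0$, whatever the level of $V$.

\begin{lem}\label{lem:bar}
For $g:A^\omega\to B$, let $V_g\,\sigma$ be $\Sigma(b:B)\,\Pi\alpha\,(\sigma\sqsubset\alpha\to g\,\alpha=b)$. Then $\nil\lhd V_g$ if and only if there is $t:T_AB$ with $\val\,t\,\alpha=g\,\alpha$ for all $\alpha$.
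\end{lem}

\begin{proof}
For $\sigma$ of length $n$, say that $t$ \emph{fits} $\sigma$ if $\val\,t\,(\tl^n\alpha)=g\,\alpha$ whenever $\sigma\sqsubset\alpha$. Then $\Ret\,b$ fits $\sigma$ exactly when $b$ witnesses $V_g\,\sigma$. Also $\Get\,\phi$ fits $\sigma$ exactly when each $\phi\,a$ fits $\sigma a$. By induction on the cover in one direction and on the tree in the other, $\sigma\lhd V_g$ if and only if some tree fits $\sigma$.
\end{proof}

\subsection{Untyped programs}

Programs are terms of the untyped $\lambda$-calculus with pairs $\langle d,e\rangle$ and projections $\pi_0,\pi_1$. Conversion $\simeq$ is generated by $\beta$, $\eta$, the projection rules, and $\langle\pi_0e,\pi_1e\rangle\simeq e$. Let $\fn{tt}=\lambda xy.x$ and $\fn{ff}=\lambda xy.y$. The numerals are $\num0=\langle\fn{tt},\fn{tt}\rangle$ and $\num{n+1}=\langle\fn{ff},\num n\rangle$.

We need one theorem about this calculus: $\fn{tt}\not\simeq\fn{ff}$. St{\o}vring \cite{Sto} gives a syntactic proof, by inductions on finite derivations, so the theorem is available in arithmetic and hence in $\MM$. It follows by projection that distinct numerals are not convertible.

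We fix a variable $\gamma$, to stand for the input. Let $\Lambda:\U_0$ be the type of numbers that code programs with no free variable other than $\gamma$. Substitution and the term constructors are primitive recursive, and we use their elementary properties freely.

\textbf{Erasure.} Give a different number $n_c$ to each type former $c$, counting each $\N_k$ and each $\U_l$ as a former. Let $\code c(e_1,\ldots,e_j)$ be the tuple of $\num{n_c},e_1,\ldots,e_j$. The erasure $|a|$ of a term of $\MM$ is defined by
\begin{gather*}
|x|=x\;,\qquad|\lambda x.b|=\lambda x.|b|\;,\qquad|f\,a|=|f|\,|a|\;,\\
|\U_l|=\code{\U_l}\;,\qquad|\Pi(x:X)Y|=\code\Pi(|X|,\lambda x.|Y|)\;.
\end{gather*}
A type constant $c$ is erased to $\lambda\vec e.\,\code c(\vec e)$. The elements of $\N_k$, and $0:\N$, are erased to numerals. The remaining constants are erased to closed programs that satisfy the following equations, in which parameters are again suppressed. Such programs exist by the fixed point theorem.
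\[
\begin{array}{l}
\kw{pair}\,d\,e\simeq\langle d,e\rangle\qquad\kw{fst}\,e\simeq\pi_0e\qquad\kw{snd}\,e\simeq\pi_1e\qquad
\kw{case}\,z_0\ldots z_{k-1}\,\num j\simeq z_j\\
\kw S\,e\simeq\langle\fn{ff},e\rangle\qquad\kw{rec}\,z\,s\,\num0\simeq z\qquad
\kw{rec}\,z\,s\,\langle\fn{ff},e\rangle\simeq s\,e\,(\kw{rec}\,z\,s\,e)\\
\kw{refl}\simeq\num0\qquad\J\,z\,y\,p\simeq z\qquad\kw{sup}\,c\,k\simeq\langle c,k\rangle\qquad
\kw{top}\,e\simeq\pi_0e\qquad\kw{sub}\,e\,u\simeq\pi_1e\,u\\
\kw{wrec}\,s\,i\,e\simeq s\,i\,(\pi_0e)\,(\pi_1e)\,(\lambda u.\,\kw{wrec}\,s\,(r\,i\,(\pi_0e)\,u)\,(\pi_1e\,u))\\
\kw{corec}\,h\,g\,i\,y\simeq\langle h\,i\,y,\;\lambda u.\,\kw{corec}\,h\,g\,(r\,i\,(h\,i\,y)\,u)\,(g\,i\,y\,u)\rangle
\end{array}
\]
Erasure commutes with substitution. By inspection of the equality rules, $a\equiv b$ implies $|a|\simeq|b|$.

\textbf{Input.} For $\sigma=(a_0,\ldots,a_{n-1})$, write $d\simeq_\sigma e$ if $d$ and $e$ become convertible when $\gamma$ is replaced by
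\[ \langle\num{a_0},\langle\num{a_1},\ldots\langle\num{a_{n-1}},\gamma\rangle\ldots\rangle\rangle\;. \]
Conversion is closed under substitution, so $\simeq_\sigma$ is contained in $\simeq_\tau$ when $\sigma\sqsubseteq\tau$. Let $\fn{get}$ be a program with $\fn{get}\,\num k\simeq\pi_0(\pi_1^k\gamma)$. Then $\fn{get}\,\num k\simeq_\sigma\num{a_k}$ for $k<n$.

A \emph{path} is a predicate $G$ on lists such that $G\,\nil$ holds, $G\,\sigma$ implies $\exists a\,G(\sigma a)$, and any two lists in $G$ are comparable under $\sqsubseteq$. Given a path, put
\[ d\approx e\;:\equiv\;\exists\sigma\,(G\,\sigma\wedge d\simeq_\sigma e)\;. \]

\begin{lem}\label{lem:path}
Let $G$ be a path.
\begin{enumerate}[\upshape(1)]
\item $\approx$ is an equivalence relation that contains $\simeq$ and is respected by application, pairing and the projections.
\item If $\num j\approx\num k$ then $j=k$. If $\code c(\vec d)\approx\code{c'}(\vec e)$ then $c=c'$ and $\vec d\approx\vec e$.
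\item For each $k$ there is $a:A$ with $\fn{get}\,\num k\approx\num a$. If $G$ consists of the prefixes of $\alpha$, one can take $a=\alpha\,k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), pass to the longer of two lists. For (2), numerals do not contain $\gamma$, and the parts of a code are obtained by projection. For (3), induction on $k$ shows that $G$ contains a list longer than $k$.
\end{proof}

This proof uses only intuitionistic logic and induction on numbers. We shall apply the lemma once to an actual stream, and once under forcing to a generic one.

\section{Correctness of erasure}
\label{sec:correct}

In this section we work under a variable $\alpha:A^\omega$, and $\approx$ refers to the path of prefixes of $\alpha$. We first annotate every term. Then we show that each annotated term is tracked by its erasure.

\subsection{Definition of annotation}

An annotation of a type $X:\U_l$ is an element $X^*$ of
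\[
 \Ann_l(X)\;:\equiv\;\Sigma(Q:X\to\U_l)\;\Pi(x:X)\;\bigl(Q\,x\to\Lambda\to\U_l\bigr)\;.
\]
We write $\sem X$ for the first component of $X^*$. An \emph{annotated element} of $X$ is a pair $\an x=(x,x^*)$ with $x^*:\sem X\,x$. The second component of $X^*$ is a relation $e\tr_X\an x$, read `$e$ tracks $\an x$'. The annotated type is \emph{saturated} if $e\tr_X\an x$ and $e\approx e'$ imply $e'\tr_X\an x$.

We now translate each term $a$ to a term $a^*$, with a new variable $x^*$ for each variable $x$. A bold expression, such as $\an f\,\an a$, stands for a term together with its translation. We put
\[
 (\lambda x.b)^*=\lambda x\,x^*.\,b^*\;,\qquad (f\,a)^*=f^*\,a\,a^*\;.
\]
A constant is translated to a function of its arguments and their annotations. For a type we give the two components of its annotation.
\[
\begin{array}{l|l|l}
\text{type}&\text{annotations of }x&e\text{ tracks }\an x\\ \hline
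\U_l&\Ann_l(x)&\an x\text{ is saturated}\\
\Pi(y:X)Y&\Pi y\,y^*\;\sem Y(x\,y)&\forall\an y\,d\;(d\tr_X\an y\to e\,d\tr_Y\an x\,\an y)\\
\Sigma\,X\,Y&\Sigma(y^*:\sem X\,y)\,\sem{Y\,y}\,z&\pi_0e\tr_X\an y\;\wedge\;\pi_1e\tr_{Y\,y}\an z\\
\N,\ \N_k&\N_1&e\approx\num x\\
\Id\,X\,y\,z&\fn{transport}\,x\,y^*=z^*&\N_1
\end{array}
\]
In the row for $\Sigma$, $y$ and $z$ abbreviate the components of $x$, and their annotations are the components of $x^*$. In the last row, $y^*$ is transported along $x:y=z$ in the family $\sem X$. The constructors and projections are annotated by
\begin{gather*}
(\kw{pair}\,y\,z)^*=\kw{pair}\,y^*z^*,\qquad(\kw{fst}\,x)^*=\kw{fst}\,x^*,\qquad(\kw{snd}\,x)^*=\kw{snd}\,x^*,\\
j^*=\star\ \text{ for }0:\N\text{ and }j:\N_k,\qquad(\kw S\,n)^*=n^*,\qquad\kw{refl}^*=\kw{refl}\;.
\end{gather*}

\textbf{Inductive families.} Both components for $\W$ are defined by recursion on the tree, for all annotations of the index. We put
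\[
\sem{\W\,i}(\kw{sup}\,c\,k)\equiv\Sigma(c^*:\sem{C\,i}\,c)\;\Pi u\,u^*\;\sem{\W(r\,i\,c\,u)}(k\,u)
\]
and $(\kw{sup}\,c\,k)^*=(c^*,k^*)$. The relation $e\tr_{\W i}\kw{sup}\,\an c\,\an k$ is
\[
\pi_0e\tr_{C\,i}\an c\;\wedge\;\forall\an u\,d\;\bigl(d\tr_{D\,i\,c}\an u\to\pi_1e\,d\tr_{\W(r\,i\,c\,u)}\an k\,\an u\bigr)\;.
\]

\textbf{Eliminators.} Annotated elements of $\N_k$, $\N$, $\Id$ and $\W$ satisfy the same induction principles as plain elements, with the same judgemental computation rules. To see this, quantify over the annotations in the motive and eliminate the plain element. What remains depends on the constructor.
\begin{enumerate}[$\bullet$]
\item For $0$ or an element of $\N_k$, eliminate the annotation, which lies in $\N_1$.
\item For $\kw S\,n$, pass the annotation unchanged to $n$.
\item For $\kw{refl}$, the annotation has type $y^*=z^*$, and we apply $\J$ to it.
\item For $\kw{sup}\,c\,k$, the annotation is a pair $(c^*,k^*)$ by the $\eta$ rule. Use the induction hypothesis for $k\,u$ at the annotations $(r\,i\,c\,u)^*$ and $k^*u\,u^*$.
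\end{enumerate}
On an annotated constructor each of these auxiliary eliminations computes. We use these principles to define $\kw{case}^*$, $\kw{rec}^*$, $\J^*$ and $\kw{wrec}^*$, taking the translated computation rules as their defining equations. For instance
\[
(\kw{rec}\,z\,s\,0)^*\equiv z^*,\qquad(\kw{rec}\,z\,s\,(\kw S\,n))^*\equiv s^*\,n\,n^*\,(\kw{rec}\,z\,s\,n)\,(\kw{rec}\,z\,s\,n)^*\;.
\]

\textbf{Coinductive families.} Let $\M'$ be the coinductive family with the following signature, where $c$ abbreviates $\kw{top}\,m$.
\[
\begin{array}{l@{\qquad}l}
I'=\Sigma i\,\Sigma i^*\,\M\,i& D'(i,i^*,m)\,c^*=\Sigma u\,\sem{D\,i\,c}\,u\\
C'(i,i^*,m)=\sem{C\,i}\,c& r'(i,i^*,m)\,c^*(u,u^*)=(r\,i\,c\,u,\;(r\,i\,c\,u)^*,\;\kw{sub}\,m\,u)
\end{array}
\]
We put $\sem{\M\,i}\,m=\M'(i,i^*,m)$, with $(\kw{top}\,m)^*=\kw{top}\,m^*$ and $(\kw{sub}\,m\,u)^*=\kw{sub}\,m^*(u,u^*)$.

To annotate $\kw{corec}\,h\,g$, we use corecursion for $\M'$ with the family of states
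\[ Y'(i,i^*,m)=\Sigma y\,\Sigma y^*\,(\kw{corec}\,h\,g\,i\,y=m)\;. \]
Its step functions are defined by $\J$, so that
\[
h'(y,y^*,\kw{refl})\equiv(h\,i\,y)^*,\qquad g'(y,y^*,\kw{refl})\,(u,u^*)\equiv(g\,i\,y\,u,\;(g\,i\,y\,u)^*,\;\kw{refl})\;.
\]
The annotation of $\kw{corec}\,h\,g\,i\,y$ is the element generated from the state $(y,y^*,\kw{refl})$. The next state again ends in $\kw{refl}$, so the translations of both computation rules hold judgementally.

Finally, $e\tr_{\M i}\an m$ means $\forall n\;e\tr^n_i\an m$. Here $\tr^0$ always holds, and $e\tr^{n+1}_i\an m$ is
\[
\pi_0e\tr_{C\,i}\an c\;\wedge\;\forall\an u\,d\;\bigl(d\tr_{D\,i\,c}\an u\to\pi_1e\,d\tr^n_{r\,i\,c\,u}\kw{sub}\,\an m\,\an u\bigr)\;,
\qquad\an c=\kw{top}\,\an m\;.
\]

For a context $\Gamma$, let $\Gamma^*$ begin with $\alpha$ and follow each declaration $x:X$ by $x^*:\sem X\,x$.

\begin{lem}\label{lem:ann}
If $\Gamma\vdash a:X$ then $\Gamma^*\vdash a^*:\sem X\,a$. If $\Gamma\vdash a\equiv b:X$ then $\Gamma^*\vdash a^*\equiv b^*:\sem X\,a$.
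\end{lem}

\begin{proof}
The translation commutes with substitution, if $x^*$ is replaced by $a^*$ whenever $x$ is replaced by $a$. We argue by induction on the derivation.

Since $\sem{\U_l}\,X\equiv\Ann_l(X)$, a type is translated to an annotation of itself. The rules for universes and for $\Pi$ follow from the first two rows of the table. Each instance of $\beta$ or $\eta$ for $\Pi$ becomes two instances, and each equation for $\Sigma$ becomes an instance of itself. If $X\equiv Y$ then $X^*\equiv Y^*$, so $\sem X\equiv\sem Y$. This gives the conversion rule. The congruence rules hold because the translation is compositional. The other constants were given annotations of the required types, which satisfy the translations of their computation rules.
\end{proof}

\subsection{Correctness}

No erasure was used in defining an annotation. That is why the conversion rule causes no trouble in the next proof.

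\begin{thm}\label{thm:track}
\emph{(Correctness of erasure.)} Suppose $x_1:X_1,\ldots,x_n:X_n\vdash a:X$. Then $\MM$ proves that, for all $\alpha$, all annotated $\an x_1,\ldots,\an x_n$, and all $d_1,\ldots,d_n:\Lambda$ with $d_j\tr_{X_j}\an x_j$,
\[ |a|[\vec d/\vec x]\;\tr_X\;\an a\;. \]
\end{thm}

\begin{proof}
We use induction on the derivation, and suppress the substitution of $\vec d$. For a judgement $X:\U_l$, the claim is that $X$ is saturated.

The case of a variable is a hypothesis. For conversion, $X\equiv Y$ implies $X^*\equiv Y^*$ by Lemma~\ref{lem:ann}, so the premise and the conclusion make judgementally equal claims. A universe is saturated because its tracking relation ignores the program. A type $\Pi(y:X)Y$ is saturated because $e\approx e'$ implies $e\,d\approx e'd$, and $Y$ is saturated for tracked $\an y$. Application is immediate from the table. For abstraction, let $d\tr_X\an y$. Then $|b|[d/y]$ tracks $\an b$, and so does $(\lambda y.|b|)\,d$ by saturation of $Y$.

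For a constant, we take tracked arguments and must track the result. An argument that is a type is then saturated, and an argument that is a family is saturated at tracked points.

\emph{Type constants.} Saturation is clear for $\N$, $\N_k$ and $\Id$. For $\Sigma$ it follows from saturation of the components, since the first component of a tracked pair is tracked. For $\W$ we use induction on the tree, for all tracked indices at once. The hypothesis applies to subtrees, because $\an r\,\an i\,\an c\,\an u$ is tracked when $\an i$, $\an c$ and $\an u$ are. In the same way each $\tr^n_i$ is saturated at tracked indices, by induction on $n$. Hence so is $\M$.

The result type of every other constant is now known to be saturated. So we may convert programs using the equations of section~\ref{sec:prelim}.

\emph{Constructors and destructors.} These cases follow directly from the definitions of tracking. For $\kw{top}$ use $\tr^1$. For $\kw{sub}$, obtain $\tr^n$ from $\tr^{n+1}$.

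\emph{The eliminators $\kw{case}$, $\kw{rec}$ and $\J$.} For $\kw{case}$, a program tracking $j$ is $\approx\num j$, and so selects the program that tracks the $j$th branch. For $\kw{rec}$, let $d_z$ and $d_s$ track $\an z$ and $\an s$. Induction on the annotated number $\an n$ shows that $\kw{rec}\,d_z\,d_s\,\num n$ tracks $\kw{rec}\,\an z\,\an s\,\an n$. We then replace $\num n$ by any program that tracks $\an n$. For $\J$, induction on the annotated path shows that a program tracking $\an z$ also tracks $\J\,\an z\,\an y\,\an p$.

\emph{The eliminator $\kw{wrec}$.} Let $d_s$ and $d_r$ track $\an s$ and $\an r$. We show by induction on $\an w$ that, whenever $d_i$ tracks $\an i$ and $e$ tracks $\an w$, the program $\kw{wrec}\,d_s\,d_i\,e$ tracks $\kw{wrec}\,\an s\,\an i\,\an w$. If $\an w$ is $\kw{sup}\,\an c\,\an k$, then $\pi_0e$ tracks $\an c$ and $\pi_1e$ tracks $\an k$. By the induction hypothesis,
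\[ \lambda u.\,\kw{wrec}\,d_s\,(d_r\,d_i\,(\pi_0e)\,u)\,(\pi_1e\,u) \]
tracks the function of recursive calls. It remains to apply $d_s$.

\emph{Corecursion.} Let $d_h$, $d_g$ and $d_r$ track $\an h$, $\an g$ and $\an r$. We show by induction on $n$ that
\[ \kw{corec}\,d_h\,d_g\,d_i\,d_y\;\tr^n_i\;\kw{corec}\,\an h\,\an g\,\an i\,\an y \]
whenever $d_i$ and $d_y$ track $\an i$ and $\an y$. The first projection of the program converts to $d_h\,d_i\,d_y$, which tracks $\an h\,\an i\,\an y$. The second projection, applied to a program tracking $\an u$, converts to the same corecursion at programs that track the next index and state. The induction hypothesis and saturation of $\tr^n$ finish the step.
\end{proof}

\begin{cor}\label{cor:correct}
For closed $f:\N\to A^\omega\to B$, $\MM$ proves that $|f|\,\num k\,\fn{get}\approx\num{f\,k\,\alpha}$ for all $k$ and $\alpha$.
\end{cor}

\begin{proof}
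Annotate $k$ by $\star$, and $\alpha$ by $\lambda n\,n^*.\star$. Then $\num k$ tracks $k$, and $\fn{get}$ tracks $\alpha$ by Lemma~\ref{lem:path}(3). Apply Theorem~\ref{thm:track} to $f$.
\end{proof}

This already makes $f$ provably continuous at each $\alpha$, since $\approx$ supplies a finite prefix. To pass from there to a well-founded tree would ordinarily take bar induction. The next section replaces that step.

\section{Termination of erasure}
\label{sec:terminate}

We now run erased programs on a generic input. We set up a logic of forcing inside $\MM$, and within that logic we interpret types as predicates on programs.

\subsection{Forcing}

A \emph{forcing proposition} of level $l$ is a predicate $\varphi:A^*\to\U_l$, written $\sigma\Vdash\varphi$, together with proofs of two properties. It is \emph{monotone}: $\sigma\Vdash\varphi$ implies $\sigma a\Vdash\varphi$. It is \emph{local}: if $\sigma a\Vdash\varphi$ for all $a$, then $\sigma\Vdash\varphi$. Forcing propositions of level $l$ form a type $\Omega_l:\U_{l+1}$. The connectives are Beth's.
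\[
\begin{array}{lcl}
\sigma\Vdash\varphi\wedge\psi&\equiv&(\sigma\Vdash\varphi)\times(\sigma\Vdash\psi)\\
\sigma\Vdash\varphi\to\psi&\equiv&\Pi(\tau\sqsupseteq\sigma)\,(\tau\Vdash\varphi)\to(\tau\Vdash\psi)\\
\sigma\Vdash\forall x\,\varphi&\equiv&\Pi x\;\sigma\Vdash\varphi\\
\sigma\Vdash\exists x\,\varphi&\equiv&\sigma\lhd\lambda\tau.\,\Sigma x\;\tau\Vdash\varphi
\end{array}
\]
The variable $x$ may range over any type, and the level of that type enters the level of the result. Disjunction is $\exists$ over $\N_2$. An ordinary proposition is read as a constant predicate, which is local because $A$ is inhabited.

These clauses preserve monotonicity and locality, and validate intuitionistic predicate logic. The only rule that uses covers is $\exists$-elimination, which follows by induction on the cover and locality of the conclusion. Induction on $\N$ is valid, since $\forall$ is interpreted by $\Pi$. We call a proposition \emph{forced} if $\nil$ forces it.

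Define $\sigma\Vdash G\,\tau$ to mean $\tau\sqsubseteq\sigma$. This is local because $A$ has two distinct letters. It is forced that $G$ is a path: if $\tau\sqsubseteq\sigma$, then each $\sigma a$ extends some one-letter extension of $\tau$. In this section $\approx$ refers to this $G$, and the conclusions of Lemma~\ref{lem:path} are forced.

Let $\Pred_l$ be $\Lambda\to\Omega_l$, and write $Q\Leftrightarrow R$ for $\forall e\,(Q\,e\leftrightarrow R\,e)$. We need two principles for forming such predicates.

For the first, suppose given a type $X$ and a type of \emph{rules}. A rule $\rho$ has a conclusion $x_\rho:X$, a side condition $\varphi_\rho$, and a type of premises. Premise $j$ consists of a guard $\psi_{\rho j}$ and an element $x_{\rho j}:X$. All these types and forcing propositions are of level $l$. Call $Q:X\to\Omega_m$ \emph{closed} if
\[
 \forall\rho\;\bigl(\varphi_\rho\wedge\forall j\,(\psi_{\rho j}\to Q\,x_{\rho j})\to Q\,x_\rho\bigr)\;.
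\]

\begin{lem}\label{lem:ind}
\emph{(Inductive definitions.)} There is $K:X\to\Omega_l$ such that it is forced that $K$ is closed, and that $K$ is contained in every closed $Q$ of any level.
\end{lem}

\begin{proof}
Define $\sigma\Vdash K\,x$ as a $\W$-family over $A^*\times X$, with two kinds of node.
\begin{enumerate}[$\bullet$]
\item Infer $\sigma\Vdash K\,x_\rho$ if $\sigma\Vdash\varphi_\rho$, and $\tau\Vdash K\,x_{\rho j}$ for all $j$ and all $\tau\sqsupseteq\sigma$ with $\tau\Vdash\psi_{\rho j}$.
\item Infer $\sigma\Vdash K\,x$ if $\sigma a\Vdash K\,x$ for all $a$.
\end{enumerate}
The first clause makes $K$ closed and the second makes it local. It is monotone: a node of the first kind can be reused at $\sigma a$, and a node of the second kind has $\sigma a\Vdash K\,x$ as a premise.

Suppose $\sigma$ forces that $Q$ is closed. Then $\tau\Vdash K\,x$ implies $\tau\Vdash Q\,x$ for all $\tau\sqsupseteq\sigma$, by induction. Closure of $Q$ handles the first kind of node, and locality the second.
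\end{proof}

As usual, it follows that whatever satisfies $K$ is the conclusion of a rule whose side condition and premises hold. We call this \emph{inversion}.

The second principle collects predicates into a family without raising their level. It stands in for the axiom of choice, which is not forced.

\begin{lem}\label{lem:repl}
\emph{(Replacement.)} Let $X:\U_l$, $\varphi:X\to\Omega_l$ and $\psi:X\to\Pred_l\to\Omega_m$. The following is forced. Suppose that
\[
 \forall x\,(\varphi\,x\to\exists Q\;\psi\,x\,Q)\qquad\text{and}\qquad
 \forall x\,Q\,R\;\bigl(\psi\,x\,Q\to(\psi\,x\,R\leftrightarrow(Q\Leftrightarrow R))\bigr)\;.
\]
Then there is $F:X\to\Pred_l$ with $\forall x\,(\varphi\,x\to\psi\,x\,(F\,x))$.
\end{lem}

\begin{proof}
Let $\sigma$ force the hypotheses. For each $x$, each $\tau\sqsupseteq\sigma$ and each proof of $\tau\Vdash\varphi\,x$, the first hypothesis supplies a cover of $\tau$. Let $E\,x$ be the type of tuples consisting of $\tau\sqsupseteq\sigma$, such a proof, and a leaf of the resulting cover. Leaves lie in $\U_0$, so $E\,x:\U_l$. Each $\iota:E\,x$ determines a list $\tau_\iota\sqsupseteq\sigma$ and a predicate $Q_\iota$ with $\tau_\iota\Vdash\psi\,x\,Q_\iota$. Put
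\[ F\,x\,e\;=\;\exists(\iota:E\,x)\;(G\,\tau_\iota\wedge Q_\iota\,e)\;. \]
This has level $l$.

A list that extends both $\tau_\iota$ and $\tau_\kappa$ forces $Q_\iota\Leftrightarrow Q_\kappa$, by the second hypothesis. Hence $\tau_\iota\Vdash F\,x\Leftrightarrow Q_\iota$, and so $\tau_\iota\Vdash\psi\,x\,(F\,x)$. Any $\tau\sqsupseteq\sigma$ that forces $\varphi\,x$ is covered by lists of the form $\tau_\iota$. By locality it forces $\psi\,x\,(F\,x)$.
\end{proof}

\subsection{Definition of \textit{Ty}}

From here until Corollary~\ref{cor:term}, all reasoning is in the logic of forcing. The letters $X,Y,Z,I,C,D$ now also range over programs, thought of as codes of types.

For each level $l$ in turn, we define $\Ty_l:\Lambda\times\Pred_l\to\Omega_{l+1}$ by Lemma~\ref{lem:ind}. There is one family of rules for each row of the table below. The conclusion is always $\Ty_l(X,Q)$. The side condition says that $X\approx$ the code on the left, and that $Q\,e$ is equivalent, for all $e$, to the formula on the right.
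\[
\begin{array}{l|l}
\code\N&\exists j\;e\approx\num j\\
\code{\N_k}&\exists j<k\;\;e\approx\num j\\
\code\Id(Y,y,z)&y\approx z\wedge e\approx\num0\\
\code{\U_m},\ \ m<l&\exists(R:\Pred_m)\;\Ty_m(e,R)\\
\code\Pi(Y,Z)&\forall y\,(R\,y\to F\,y\,(e\,y))\\
\code\Sigma(Y,Z)&R(\pi_0e)\wedge F(\pi_0e)(\pi_1e)\\
\code\W(I,C,D,r,i_0)&\mu\Phi\,(i_0,e)\\
\code\M(I,C,D,r,i_0)&\forall n\;\Phi^n(\top)(i_0,e)
\end{array}
\]
The first four rows have no premises. In the others, $R$, $F$ and $H$ are parameters of the rule, with values in $\Omega_l$. The premises for $\Pi$ and $\Sigma$ are
\[ \Ty_l(Y,R)\;,\qquad\forall y\,(R\,y\to\Ty_l(Z\,y,F\,y))\;. \]
The premises for $\W$ and $\M$ are
\begin{gather*}
\Ty_l(I,R)\;,\qquad\forall i\,(R\,i\to\Ty_l(C\,i,F\,i))\;,\\
\forall i\,c\,(R\,i\wedge F\,i\,c\to\Ty_l(D\,i\,c,H\,i\,c))\;.
\end{gather*}
These two rows have the further side conditions $R\,i_0$ and
\[ \forall i\,c\,u\,(R\,i\wedge F\,i\,c\wedge H\,i\,c\,u\to R(r\,i\,c\,u))\;. \]
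The operator $\Phi$ acts on predicates $S$ of pairs of programs:
\[
\Phi(S)(i,e)\;=\;F\,i\,(\pi_0e)\;\wedge\;\forall u\,\bigl(H\,i\,(\pi_0e)\,u\to S(r\,i\,(\pi_0e)\,u,\;\pi_1e\,u)\bigr)\;.
\]
Finally, $\mu\Phi$ is the least $\Phi$-closed predicate, given by Lemma~\ref{lem:ind}. Every formula in the right-hand column has level at most $l$.

\begin{lem}\label{lem:ty}
Suppose that $\Ty_l(X,Q)$ and $X\approx X'$.
\begin{enumerate}[\upshape(1)]
\item If $l\le m$ and $Q\Leftrightarrow Q'$, then $\Ty_m(X',Q')$.
\item If $\Ty_m(X',Q')$ and $e\approx e'$, then $Q\,e\leftrightarrow Q'e'$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are proved by induction on $\Ty_l(X,Q)$. For (1), apply the same rule at level $m$. The two versions of $\mu\Phi$ are equivalent, because each is contained in every closed predicate.

For (2), invert $\Ty_m(X',Q')$. By Lemma~\ref{lem:path}(2), the two rules come from the same row, and their codes have $\approx$-equal parts. The first three rows are immediate, and the fourth follows from (1).

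For $\Pi$ and $\Sigma$, let $y\approx y'$ and $z\approx z'$. The induction hypothesis gives $R\,y\leftrightarrow R'y'$. If $R\,y$ holds, it also gives $F\,y\,z\leftrightarrow F'y'z'$. The claim follows from the table.

For $\W$ and $\M$ we obtain the corresponding equivalences for $R$, $F$ and $H$. Say that $S$ and $S'$ \emph{agree} if $S(i,e)\leftrightarrow S'(i',e')$ whenever $R\,i$, $i\approx i'$ and $e\approx e'$. The side condition on $r$ keeps indices inside $R$. So if $S$ and $S'$ agree, then $\Phi(S)$ and $\Phi'(S')$ agree. By induction $\Phi^n(\top)$ agrees with $\Phi'^{\,n}(\top)$, which settles $\M$. For the same reasons, the predicate
\[ R\,i\to\forall i'\approx i\;\;\forall e'\approx e\;\;\mu\Phi'(i',e') \]
of $(i,e)$ is $\Phi$-closed, and so contains $\mu\Phi$. This is one implication for $\W$, and the other is symmetric.
\end{proof}

Fix a level $L$. For $l\le L$, call $X$ an \emph{$l$-type} if $\exists Q\;\Ty_l(X,Q)$. Define membership by
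\[ e\mem X\;=\;\exists Q\,(\Ty_L(X,Q)\wedge Q\,e)\;. \]

\begin{lem}\label{lem:mem}
Let $l,m\le L$.
\begin{enumerate}[\upshape(1)]
\item Membership respects $\approx$ on both sides. If $\Ty_l(X,Q)$, then $e\mem X\leftrightarrow Q\,e$. In particular, for $m<L$, the members of $\code{\U_m}$ are the $m$-types.
\item Suppose $Y$ is an $l$-type and $Z\,y$ is an $m$-type for each $y\mem Y$. Then $\code\Pi(Y,Z)$ and $\code\Sigma(Y,Z)$ are $\max(l,m)$-types.
\item Suppose $I$, $C\,i$ and $D\,i\,c$ are $l$-types and $r\,i\,c\,u\mem I$, for all $i\mem I$, $c\mem C\,i$ and $u\mem D\,i\,c$. Then $\code\W(I,C,D,r,i)$ and $\code\M(I,C,D,r,i)$ are $l$-types for each $i\mem I$.
\item If $\code\Pi(Y,Z)$ is an $L$-type, then so are $Y$ and each $Z\,y$ with $y\mem Y$. Its members are the $e$ such that $e\,y\mem Z\,y$ for all $y\mem Y$.
\end{enumerate}
In \emph{(2)} and \emph{(3)}, membership is given by the table, with $R$, $F$ and $H$ read as membership in the component types.
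\end{lem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:ty}. For (2), use Lemma~\ref{lem:ty}(1) to bring everything to level $\max(l,m)$, and choose $R$ for $Y$. Lemma~\ref{lem:ty} says that the predicate belonging to $Z\,y$ is determined exactly up to $\Leftrightarrow$. So Lemma~\ref{lem:repl} collects these predicates into a family $F$, and the rules apply. Part (3) is the same, with a second use of Lemma~\ref{lem:repl}, over pairs $(i,c)$, to obtain $H$. The same $R$, $F$ and $H$ serve for every index. Part (4) follows by inversion and Lemma~\ref{lem:ty}(1). The last sentence follows from (1).
\end{proof}

\subsection{Soundness}

\begin{thm}\label{thm:sound}
\emph{(Soundness under forcing.)} Suppose $x_1:X_1,\ldots,x_n:X_n\vdash a:X$ has a derivation in which all levels are below $L$. Then $\MM$ proves that the following is forced: if $d_j\mem|X_j|[\vec d/\vec x]$ for each $j$, then
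\[ |a|[\vec d/\vec x]\;\mem\;|X|[\vec d/\vec x]\;. \]
\end{thm}

\begin{proof}
We use induction on the derivation. Variables are immediate. For conversion, $X\equiv Y$ gives $|X|\simeq|Y|$, and membership respects $\approx$. The code $\code{\U_l}$ is an $(l+1)$-type by the table. Formation of $\Pi$ is Lemma~\ref{lem:mem}(2). Abstraction and application follow from parts (2) and (4) of that lemma, using $\beta$-conversion.

Consider a constant. By the premise of its rule, the erasure of its type is an $L$-type. By Lemma~\ref{lem:mem}(4), the successive argument types and the result type are $L$-types. It is enough to take members of the argument types and show that the result is a member of the result type.

\emph{Type constants, constructors and projections.} The type constants are covered by the first three rows of the table and Lemma~\ref{lem:mem}(2,3). The constructors and the projections of $\Sigma$ are read off the table. For $\kw{sup}$ we use that $\mu\Phi$ is closed.

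\emph{The eliminators $\kw{case}$, $\kw{rec}$ and $\J$.} A member of $\code{\N_k}$ or $\code\N$ is $\approx\num j$ for some $j$. For $\kw{case}$ the result converts to the $j$th branch. For $\kw{rec}$, induction on $j$ gives $\kw{rec}\,z\,s\,\num j\mem Z\,\num j$. If $p\mem\code\Id(Y,x,y)$, then $x\approx y$ and $p\approx\kw{refl}$. Hence $\J\,z\,y\,p\approx z\mem Z\,x\,\kw{refl}\approx Z\,y\,p$.

\emph{The eliminator $\kw{wrec}$.} Write $W_i$ for $\code\W(I,C,D,r,i)$. We show that the predicate
\[ i\mem I\;\to\;(e\mem W_i\;\wedge\;\kw{wrec}\,s\,i\,e\mem Z\,i\,e) \]
of $(i,e)$ is $\Phi$-closed. Let $i\mem I$ and $c=\pi_0e\mem C\,i$, and suppose the predicate holds at $(r\,i\,c\,u,\pi_1e\,u)$ for each $u\mem D\,i\,c$. Then $e\mem W_i$. Moreover $\pi_1e$ and $\lambda u.\,\kw{wrec}\,s\,(r\,i\,c\,u)\,(\pi_1e\,u)$ are members of the last two argument types of $s$. So $\kw{wrec}\,s\,i\,e$ is a member of $Z\,i\,\langle\pi_0e,\pi_1e\rangle$, which converts to $Z\,i\,e$.

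\emph{Coinductive families.} For $\kw{top}$ use $\Phi^1(\top)$. For $\kw{sub}$, obtain $\Phi^n(\top)$ from $\Phi^{n+1}(\top)$. For $\kw{corec}$, we show by induction on $n$ that
\[ \Phi^n(\top)(i,\;\kw{corec}\,h\,g\,i\,y)\qquad\text{for all }i\mem I\text{ and }y\mem Y\,i\;. \]
The first projection converts to $h\,i\,y$, which is a member of $C\,i$. The second, applied to a member $u$ of $D\,i\,(h\,i\,y)$, converts to the corecursion at $r\,i\,(h\,i\,y)\,u$ and $g\,i\,y\,u$. The induction hypothesis applies there. Finally $\Phi^n(\top)$ respects $\approx$ at members of $I$, as shown in the proof of Lemma~\ref{lem:ty}.
\end{proof}

We can now leave the logic of forcing.

\begin{cor}\label{cor:term}
For closed $f:\N\to A^\omega\to B$, $\MM$ proves
\[ \Pi(k:\N)\;\;\nil\lhd\lambda\sigma.\;\Sigma(b:B)\;\;|f|\,\num k\,\fn{get}\simeq_\sigma\num b\;. \]
\end{cor}

\begin{proof}
Choose $L$ above the levels in a derivation for $f$. It is forced that $\num k\mem\code\N$. By Lemma~\ref{lem:path}(3) it is also forced that $\fn{get}\mem|A^\omega|$. So Theorem~\ref{thm:sound} gives
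\[ \nil\;\Vdash\;\exists b\;\exists\tau\;(G\,\tau\wedge|f|\,\num k\,\fn{get}\simeq_\tau\num b)\;. \]
Unfolding the quantifiers gives a cover of covers, and hence a cover, of $\nil$. At each of its leaves $\sigma$ we have $b$ and $\tau\sqsubseteq\sigma$ with $|f|\,\num k\,\fn{get}\simeq_\tau\num b$. The conversion persists from $\tau$ to $\sigma$.
\end{proof}

\section{Discrete codomain}
\label{sec:discrete}

We put the two corollaries together. The numerical parameter in the next theorem will be needed for streams. Ignoring it gives the first half of the theorem in the introduction.

\subsection{Completeness}

\begin{thm}\label{thm:discrete}
\emph{(Completeness of $T_AB$ for definable functions.)} For every closed $f:\N\to A^\omega\to B$ there is a closed $s:\N\to T_AB$ such that $\MM$ proves
\[ \Pi(k:\N)\,\Pi(\alpha:A^\omega)\;\val\,(s\,k)\,\alpha=f\,k\,\alpha\;. \]
\end{thm}

\begin{proof}
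Work in $\MM$, with $k$ given, and let $e=|f|\,\num k\,\fn{get}$. By Corollary~\ref{cor:term}, $\nil$ is covered by lists $\sigma$ for which we have $b$ with $e\simeq_\sigma\num b$. Take such $\sigma$ and $b$, and let $\sigma\sqsubset\alpha$. With respect to the prefixes of $\alpha$ we have $e\approx\num b$. By Corollary~\ref{cor:correct} we also have $e\approx\num{f\,k\,\alpha}$. So $f\,k\,\alpha=b$ by Lemma~\ref{lem:path}.

Thus $\nil\lhd V_{f\,k}$, and Lemma~\ref{lem:bar} yields a tree for $f\,k$. We have constructed a closed term of type $\Pi k\,\Sigma t\,\Pi\alpha\;\val\,t\,\alpha=f\,k\,\alpha$. Its two projections give $s$ and the required proof.
\end{proof}

The only steps taken outside $\MM$ were the inductions on derivations and on levels, each of which builds terms of $\MM$ explicitly. So $s$ and the proof are computed from the derivation for $f$.

\subsection{Derived rules}

\begin{cor}\label{cor:rules}
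$\MM$ is closed under the following rules, in which $f$, $X$ and $V$ are closed terms.
\begin{enumerate}[\upshape(1)]
\item \emph{(Continuity.)} For $f:A^\omega\to B$ there is a closed $m:A^\omega\to\N$ such that $\MM$ proves that $f\,\alpha=f\,\beta$ whenever $\alpha$ and $\beta$ agree below $m\,\alpha$. If $A$ is finite, $m$ can be taken constant.
\item \emph{(Continuous choice.)} If $\MM$ proves $\Pi\alpha\,\Sigma(b:B)\,X\,\alpha\,b$, then for some closed $t:T_AB$ it proves $\Pi\alpha\;X\,\alpha\,(\val\,t\,\alpha)$.
\item \emph{(Bar induction.)} If $\MM$ proves that every stream has a prefix satisfying $V$, then it proves $\nil\lhd\lambda\tau.\,\Sigma(\sigma\sqsubseteq\tau)\,V\sigma$. If $V$ is provably monotone, it proves $\nil\lhd V$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take a tree for $f$ and let $m\,\alpha$ be the depth of the leaf reached by $\alpha$. If $A$ is finite, take the height of the tree instead. In both cases the claim follows by induction on the tree.

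For (2), apply Theorem~\ref{thm:discrete} to the first projection of the given proof, and transport the second projection.

For (3), let $f\,\alpha$ be the length of the prefix that the given proof supplies. By Theorem~\ref{thm:discrete} and Lemma~\ref{lem:bar}, $\nil$ is covered by lists $\sigma$ on whose infinite extensions $f$ has a constant value $n$. Each such $\sigma$ is covered by its extensions $\tau$ by $n$ further letters. Extend $\tau$ by zeros to a stream $\alpha$. Then $f\,\alpha=n$, so $V$ holds of the prefix of $\alpha$ of length $n$. This is a prefix of $\tau$.
\end{proof}

In (3) the predicate $V$ need not be decidable, and may lie in any universe.

\section{Stream codomain}
\label{sec:stream}

For a stream-valued function, Theorem~\ref{thm:discrete} gives a separate tree for each output position. Each of these trees starts reading at the beginning of the input. We turn them into one processor that reads the input once, by adapting the fast-forward construction of \cite{HPG}.

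\subsection{Definition of \textit{proc}}

A tree is advanced past a letter by
\[ \partial_a(\Ret\,b)=\Ret\,b\;,\qquad\partial_a(\Get\,\phi)=\phi\,a\;. \]
For trees $t,u:T_AB$ and $\ell:\Leaf\,t$, we advance $u$ past the letters of $\ell$ by recursion on $t$:
\[ u/\star=u\;,\qquad u/(a,\ell)=(\partial_au)/\ell\;. \]
We define $\fn{proc}:(\N\to T_AB)\to P_AB$ by corecursion, so that
\[
 \kw{top}(\fn{proc}\,s)\equiv s\,0\;,\qquad
 \kw{sub}(\fn{proc}\,s)\,\ell\equiv\fn{proc}\,(\lambda k.\;s(k+1)/\ell)\;.
\]
The processor runs the first tree, and passes the letters it has read to all the others.

\subsection{Completeness}

\begin{thm}\label{thm:stream}
\emph{(Completeness of $P_AB$ for definable functions.)} For every closed $f:A^\omega\to B^\omega$ there is a closed $p:P_AB$ such that $\MM$ proves
\[ \Pi(\alpha:A^\omega)\,\Pi(k:\N)\;\eat_\infty\,p\,\alpha\,k=f\,\alpha\,k\;. \]
\end{thm}

\begin{proof}
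By cases on $u$ we have $\val\,(\partial_{\hd\,\alpha}u)\,(\tl\,\alpha)=\val\,u\,\alpha$. Induction on $t$ then gives
\[ \val\,(u/\ell)\,\alpha'=\val\,u\,\alpha\;,\qquad\text{where }(\ell,\alpha')=\eat\,t\,\alpha\;. \]
We claim that $\eat_\infty(\fn{proc}\,s)\,\alpha\,k=\val\,(s\,k)\,\alpha$ for all $s$ and $\alpha$, by induction on $k$. For $k=0$ this holds by definition. For the step, let $(\ell,\alpha')=\eat\,(s\,0)\,\alpha$. Then
\[
\begin{array}{cl}
 &\eat_\infty(\fn{proc}\,s)\,\alpha\,(k+1)\\
\equiv&\eat_\infty(\fn{proc}\,(\lambda j.\;s(j+1)/\ell))\,\alpha'\,k\\
=&\quad\{\textit{induction hypothesis}\}\\
 &\val\,(s(k+1)/\ell)\,\alpha'\\
=&\quad\{\textit{the equation above}\}\\
 &\val\,(s(k+1))\,\alpha\;.
\end{array}
\]
Now apply Theorem~\ref{thm:discrete} to $\lambda k\,\alpha.\,f\,\alpha\,k$ to obtain $s$, and take $p=\fn{proc}\,s$.
\end{proof}

\section{Conclusion, related work}
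\label{sec:conclusion}

The completeness theorems of \cite{HPG}, which need bar induction for arbitrary continuous functions, hold as derived rules of type theory. They then need no continuity hypothesis and no additional axiom. A programmer may write a stream function in any style that $\MM$ permits, including recursion at higher types, computation of types from data, and corecursion. A stream processor and a proof of its correctness can always be produced afterwards.

The restriction to closed terms cannot be dropped. With a free variable in place of $f$, Theorem~\ref{thm:discrete} would give the continuity principle refuted by Escard\'o and Xu \cite{EX}. Some restriction on alphabets is also needed. If $A$ is $(\N\to\N)\to\N$, regarded as discrete, then $\lambda\alpha.\,\alpha\,0\,(\lambda n.\,\alpha\,n\,(\lambda m.0))$ is discontinuous in the set-theoretic model.

For system T, Escard\'o's dialogue trees \cite{Esc} were recast as a translation by Xu \cite{Xu} and related to Brouwer's trees by Sterling \cite{Ster}. Escard\'o, da Rocha Paiva, Rahli and Tosun \cite{ERRT} showed that they can be defined within T in encoded form. The closest earlier results for dependent types are those of Coquand and Jaber \cite{CJ} and of Baillon, Mahboubi and P\'edrot \cite{BMP22,BMP26}. As explained in the introduction, these restrict either the alphabet or dependent elimination. In a different direction, Cohen, da Rocha Paiva, Rahli and Tosun \cite{CRRT} validate a continuity principle based on Brouwer trees in an extensional theory with effects.

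Several of our ingredients have a history. The first component of an annotation is essentially the unary parametricity translation of Bernardy, Jansson and Paterson \cite{BJP}. Storing extra data in the interpretation of a universe is a device of Boulier, P\'edrot and Tabareau \cite{BPT}. Tracking comes from realizability; see \cite{BL} for its relation to parametricity, and \cite{FK} for certified erasure of simply typed programs.

Defining the relation between codes and their meanings inductively is due to Allen \cite{Allen}, and Adjedj and others \cite{ALMPP} carry out such a definition without induction-recursion. Beth-style models of type theory appear in \cite{CM,BCCR}. Forcing was used to obtain derived rules of bar induction by Hayashi \cite{Hay} for second-order arithmetic, and by van den Berg and Moerdijk \cite{BM} for constructive set theory. What is new here is the separation of correctness from termination, and of annotation from tracking. These let the whole argument run inside an intensional theory, without quotients or extensionality.

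Three limitations remain. First, $\MM$ is predicative, and we have not treated an impredicative universe of propositions. Second, section~\ref{sec:terminate} interprets identity as convertibility, so the proof does not cover extensions by function extensionality or univalence. Third, the tree for $f$ is constructed using higher universes than $f$ itself, and we have not determined whether a theory with a fixed finite number of universes is closed under the same rules.

The representation of stream processors has been extended to functions on other final coalgebras by Ghani, Hancock and Pattinson \cite{GHP} and by Hyvernat \cite{Hyv}. Theorem~\ref{thm:track} already holds at those types. It seems worth looking for the corresponding version of Corollary~\ref{cor:term}, with a generic tree in place of a generic stream.

\begin{thebibliography}{99}

\bibitem{ALMPP} A.~Adjedj, M.~Lennon-Bertrand, K.~Maillard, P.-M. P\'edrot and L.~Pujet. Martin-L\"of \`a la Coq. In \emph{CPP}, 2024.

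\bibitem{Allen} S.~F. Allen. A non-type-theoretic definition of Martin-L\"of's types. In \emph{LICS}, 1987.

\bibitem{BMP22} M.~Baillon, A.~Mahboubi and P.-M. P\'edrot. Gardening with the Pythia: a model of continuity in a dependent setting. In \emph{CSL}, 2022.

\bibitem{BMP26} M.~Baillon, A.~Mahboubi and P.-M. P\'edrot. In Cantor space no one can hear you stream. In \emph{ESOP}, 2026.

\bibitem{BM} B.~van den Berg and I.~Moerdijk. Derived rules for predicative set theory: an application of sheaves. \emph{Ann. Pure Appl. Logic} 163, 2012.

\bibitem{BJP} J.-P. Bernardy, P.~Jansson and R.~Paterson. Proofs for free: parametricity for dependent types. \emph{J. Funct. Programming} 22, 2012.

\bibitem{BL} J.-P. Bernardy and M.~Lasson. Realizability and parametricity in pure type systems. In \emph{FoSSaCS}, 2011.

\bibitem{BCCR} M.~Bickford, L.~Cohen, R.~L. Constable and V.~Rahli. Computability beyond Church--Turing via choice sequences. In \emph{LICS}, 2018.

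\bibitem{BPT} S.~Boulier, P.-M. P\'edrot and N.~Tabareau. The next 700 syntactical models of type theory. In \emph{CPP}, 2017.

\bibitem{CRRT} L.~Cohen, B.~da Rocha Paiva, V.~Rahli and A.~Tosun. Inductive continuity via Brouwer trees. In \emph{MFCS}, 2023.

\bibitem{CJ} T.~Coquand and G.~Jaber. A note on forcing and type theory. \emph{Fund. Inform.} 100, 2010.

\bibitem{CM} T.~Coquand and B.~Mannaa. The independence of Markov's principle in type theory. \emph{Log. Methods Comput. Sci.} 13(3), 2017.

\bibitem{Esc} M.~Escard\'o. Continuity of G\"odel's system T definable functionals via effectful forcing. In \emph{MFPS}, 2013.

\bibitem{ERRT} M.~Escard\'o, B.~da Rocha Paiva, V.~Rahli and A.~Tosun. Internal effectful forcing in System T. In \emph{FSCD}, 2025.

\bibitem{EX} M.~Escard\'o and C.~Xu. The inconsistency of a Brouwerian continuity principle with the Curry--Howard interpretation. In \emph{TLCA}, 2015.

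\bibitem{FK} Y.~Forster and F.~Kunze. A certifying extraction with time bounds from Coq to call-by-value $\lambda$-calculus. In \emph{ITP}, 2019.

\bibitem{GHP} N.~Ghani, P.~Hancock and D.~Pattinson. Continuous functions on final coalgebras. In \emph{MFPS}, 2009.

\bibitem{HPG} P.~Hancock, D.~Pattinson and N.~Ghani. Representations of stream processors using nested fixed points. \emph{Log. Methods Comput. Sci.} 5(3:9), 2009.

\bibitem{Hay} S.~Hayashi. Some derived rules of intuitionistic second order arithmetic. \emph{Proc. Japan Acad.} 53, 1977.

\bibitem{Hyv} P.~Hyvernat. Representing continuous functions between greatest fixed points of indexed containers. \emph{Log. Methods Comput. Sci.} 17(3:13), 2021.

\bibitem{Kawai} T.~Kawai. Principles of bar induction and continuity on Baire space. \emph{J. Log. Anal.} 11, 2019.

\bibitem{PS} K.~Petersson and D.~Synek. A set constructor for inductive sets in Martin-L\"of's type theory. In \emph{Category Theory and Computer Science}, 1989.

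\bibitem{Ster} J.~Sterling. Higher order functions and Brouwer's thesis. \emph{J. Funct. Programming} 31, 2021.

\bibitem{Sto} K.~St{\o}vring. Extending the extensional lambda calculus with surjective pairing is conservative. \emph{Log. Methods Comput. Sci.} 2(2), 2006.

\bibitem{Xu} C.~Xu. A Gentzen-style monadic translation of G\"odel's System T. In \emph{FSCD}, 2020.

\end{thebibliography}

\end{document}
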